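\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{te}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\M}{\mathfrak M}
\newcommand{\CO}{\mathcal O}
\newcommand{\CT}{\mathcal T}
\newcommand{\e}{\epsilon}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Bun}{\operatorname{Bun}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\pf}{\noindent{\it Proof}. }
\newcommand{\qed}{\hfill$\Box$\medskip}

\title{\bf Integrated correlators and Eisenstein series\\
for all simple gauge groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

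\begin{document}
\maketitle

\begin{abstract}
\noindent We prove the lattice sum formula for the integrated correlator of
$\mathcal N=4$ Yang--Mills theory conjectured by Dorigoni, Green and Wen for
orthogonal and symplectic groups and by Dorigoni and Vallarino for exceptional
groups. The $k$-instanton term of the $\mathcal N=2^*$ partition function is
defined intrinsically, as the equivariant integral of the
Chern--Schwartz--MacPherson class of the instanton moduli space. We find its
derivative at the $\mathcal N=4$ value of the mass in closed form, for every
simple group and every $k$. Gaussian averages of these derivatives are integrals
of Fourier coefficients of Eisenstein series. The same calculation gives an exact
formula on the squashed four-sphere.
\end{abstract}

\section*{Introduction}

Localization \cite{P} expresses the partition function of $\mathcal N=2^*$ gauge
theory on the four-sphere as an integral over a Cartan subalgebra. The integrand
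is built from Barnes functions and from Nekrasov's series \cite{N} of equivariant
integrals over instanton moduli spaces. The second derivative in the mass
calculates a four-point function of $\mathcal N=4$ Yang--Mills theory, integrated
over the positions of the points \cite{BCPW}. The resulting function
$\mathcal C_G(\tau)$ of the complex coupling is called the integrated correlator.
It receives contributions from all instanton numbers.

For $G=SU(N)$, Dorigoni, Green and Wen \cite{DGW1} conjectured that
$\mathcal C_G$ is a sum of elementary integrals over a two-dimensional lattice.
Their evidence used an expression for the instanton terms extracted in
\cite{CGPWW} from sums over Young diagrams. Collier and Perlmutter \cite{CP}
rewrote the lattice sum as a spectral integral of Eisenstein series. In this form
one sees that the conjecture says more than electric-magnetic duality, since it
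also excludes any contribution of Maass cusp forms.

The conjecture was extended to orthogonal and symplectic groups in \cite{DGW2}
and to exceptional groups in \cite{DV}. For these groups there is no sum over
Young diagrams. The tests in \cite{DGW2} cover perturbation theory, one
instanton, and two or three instantons in small rank. (The introduction of
\cite{DV} refers to the classical case as proven, but in \cite{DGW2} the formula
is stated as a conjecture supported by these tests.) For exceptional groups the
non-perturbative evidence in \cite{DV} is a one-instanton calculation, based on
a formula which is itself conjectural.

In this paper we prove the lattice sum formula for all simple groups
(Theorem \ref{main}). The argument does not use the classification. Its main
step is the identity
\[
\partial_M Z_k\big|_{M=\e_1}=
\sum_{\substack{\alpha\in\Phi,\ p,r\ge1\\ pr(\alpha^\vee,\alpha^\vee)=2k}}
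\frac{1}{\alpha(a)+p\e_1+r\e_2}\,
\prod_{\beta>0}\frac{\beta(a+p\e_1\alpha^\vee)}{\beta(a)}
\]
for the $k$-instanton term $Z_k$ (Theorem \ref{inst}). Each summand comes from
one torus-equivariant bundle of rank two on $\PP^2$. Adding point-like instantons
to such a bundle gives further contributions to $Z_k$, and we show that these
vanish to second order at $M=\e_1$. The reason is that the bundle and the
point-like instantons can be translated independently. As the identity holds for
all $\e_1,\e_2$, it also gives an exact formula on the squashed sphere
(Theorem \ref{squash}).

A statement for all groups requires a definition of $Z_k$ for all groups. In
pure gauge theory one integrates the fundamental class of the Uhlenbeck space
\cite{Br}. With adjoint matter the integrand is the Chern polynomial of the
tangent bundle, and we use its canonical extension across the singularities, the
Chern--Schwartz--MacPherson class. For $SU(N)$ this gives Nekrasov's series, up to
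a factor which does not affect $\mathcal C_G$. For orthogonal and symplectic
groups the physics literature uses ADHM contour integrals, see \cite{DGW2}. We
compare with two of these calculations in Remark \ref{checks}, but we do not
prove that the contour prescriptions agree with the intrinsic definition for
all $k$.

The idea of recovering such series from their poles is due to Zamolodchikov
\cite{Z}. For Nekrasov functions with adjoint matter it was developed by
Poghossian \cite{Po} in the case of $SU(2)$, and by Sysoeva and Bykov \cite{SB}
in the case of $SU(N)$. We obtain the poles from the geometry of Uhlenbeck spaces
\cite{BFG}. In the analytic part we follow \cite{CP} in working with the spectral
form of the answer.

The paper is organized in the following way. Section 1 recalls the two
expressions to be compared. In Section 2 we define $Z_k$, state the results and
deduce the lattice sum from the instanton formula. The instanton formula is
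proved in Section 3. Section 4 treats the squashed sphere, and Section 5 lists
some remaining questions. The necessary Gaussian integrals are evaluated in the
Appendix.

\section{Two expressions for the integrated correlator}

This Section fixes notation and recalls the conjecture. Only the Lie algebra of
the gauge group matters, so we let $G$ be a complex simple group of adjoint type.
Let $\g$ be its Lie algebra, $H$ a maximal torus with Lie algebra $\h$, $\Phi$
the set of roots, $W$ the Weyl group and $h^\vee$ the dual Coxeter number. We
normalize the invariant form so that the shortest coroots have squared length
$2$, and put
\[
\kappa_\alpha=\tfrac12(\alpha^\vee,\alpha^\vee),\qquad
V(a)=\prod_{\alpha>0}\alpha(a).
\]
The letter $R$ always denotes a $W$-orbit in $\Phi$, and $\kappa_R$ is the value
of $\kappa_\alpha$ on $R$. It equals $1$ for long roots, and $2$ or $3$ for short
roots. Let $\tau=\tau_1+i\tau_2$ with $\tau_2>0$, and $q=e^{2\pi i\tau}$. We
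write $\langle\,\cdot\,\rangle$ for the average over the real span $\h_\R$ of the
coroots with respect to the probability measure proportional to
$V(a)^2e^{-2\pi\tau_2(a,a)}da$.

Let $Z(a;\e_1,\e_2;M;q)=1+\sum_{k\ge1}q^kZ_k(a;\e_1,\e_2;M)$ be the instanton
series defined in Section 2.1. Up to a factor independent of $\tau$, the
partition function on the sphere is
\begin{equation}\label{pestun}
\mathcal Z(m,\tau)=\int_{\h_\R}V(a)^2e^{-2\pi\tau_2(a,a)}
\prod_{\alpha\in\Phi}\frac{\mathcal H(\alpha(a))}{\mathcal H(\alpha(a)+m)}\,
\big|Z(ia;1,1;1+im;q)\big|^2\,da,
\end{equation}
where $\mathcal H(z)=\prod_{n\ge1}(1+z^2/n^2)^ne^{-z^2/n}$. The integrated
correlator is
\begin{equation}\label{defC}
\mathcal C_G(\tau)=\tfrac14\Delta_\tau J(\tau),\qquad
J=\partial_m^2\log\mathcal Z\big|_{m=0},\qquad
\Delta_\tau=\tau_2^2(\partial_{\tau_1}^2+\partial_{\tau_2}^2).
\end{equation}
As in \cite{DGW2,DV}, the mass derivative is taken under the integral sign and
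term by term in $q$. We shall see that each $Z_k$ vanishes to second order at
$m=0$ and has a real second derivative there. Thus the definition means
\begin{equation}\label{defJ}
J=\Big\langle-\sum_{\alpha\in\Phi}(\log\mathcal H)''(\alpha(a))
+\sum_{k\ge1}(q^k+\bar q^k)\,\partial_m^2Z_k(ia;1,1;1+im)\big|_{m=0}\Big\rangle .
\end{equation}
Convergence of \eqref{defJ} is part of our result.

The second expression is a lattice sum. For a rational function $B$ put
\[
\mathcal L[B](\tau)=\sum_{(c,d)\in\Z^2}\int_0^\infty
e^{-\pi t|c+d\tau|^2/\tau_2}B(t)\,dt .
\]
The conjecture of \cite[(1.3)]{DGW2} and \cite[(1.3)]{DV} states that
\begin{equation}\label{conj}
\mathcal C_G(\tau)=\sum_R\mathcal L[B_R](\kappa_R\tau).
\end{equation}
Here the kernels $B_R$ are rational functions with poles only at $t=-1$, they
satisfy $B_R(0)=0$ and $B_R(t)=t^{-1}B_R(1/t)$, and the kernels of long and short
roots are exchanged when $G$ is replaced by its Langlands dual. In the simply
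laced case there is one kernel, which \cite{DV} writes as a sum of two equal
halves.

We also need the Eisenstein series. Let $\Lambda(s)=\pi^{-s/2}\Gamma(s/2)\zeta(s)$
and
\[
E^*(s,\tau)=\tfrac12\pi^{-s}\Gamma(s)\sum_{(c,d)\ne(0,0)}
\frac{\tau_2^s}{|c+d\tau|^{2s}} .
\]
Its meromorphic continuation has the Fourier expansion
\begin{equation}\label{eis}
E^*=\Lambda(2s)\tau_2^s+\Lambda(2-2s)\tau_2^{1-s}
+4\sqrt{\tau_2}\sum_{p,r\ge1}\Big(\frac pr\Big)^{\frac12-s}
K_{s-\frac12}(2\pi pr\tau_2)\cos(2\pi pr\tau_1).
\end{equation}
It is invariant under $s\to1-s$ and satisfies $\Delta_\tau E^*=s(s-1)E^*$. Its
only poles are $s=0$ and $s=1$, with residue $1/2$ at $s=1$. We write
$\int_{(c)}$ for the integral along the line $\operatorname{Re}s=c$.

\section{The lattice sum via instanton counting}

\subsection{Instanton series for a simple group}

Let $\PP^2=\C^2\cup\ell$, and let $\ell_N$ be the non-reduced curve $(N+1)\ell$.
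A framing is a trivialization along $\ell$. Denote by $\Bun^k$ the moduli space
of framed $G$-bundles $E$ with $c_2(\ad E)=2h^\vee k$. A framed bundle lifts
uniquely to a framed bundle for the simply connected cover of $G$, so this is
the usual space of instantons of charge $k$ \cite{BFG}. It is smooth, with
tangent spaces $H^1(\ad E(-\ell))$. The torus $T=H\times(\C^*)^2$ acts on the
framing and on the plane. We denote the coordinates on its Lie algebra by
$(a,\e_1,\e_2)$, where $\e_1,\e_2$ are the tangent weights of $\C^2$.

Fix $k\ge1$. Let $\M$ be the moduli space of torsion free sheaves $F$ on $\PP^2$
with $c_2(F)=2h^\vee k$ and a framing $F|_\ell\simeq\g\otimes\CO_\ell$. We use the
following standard facts, see \cite{NY}. The variety $\M$ is smooth and
symplectic, and $T_F\M=\Ext^1(F,F(-\ell))$. It carries a universal sheaf, which
is locally free near $\ell$. There is a projective birational morphism
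$\pi:\M\to\M_0$ to an affine variety. It sends $F$ to the pair consisting of the
framed bundle $F^{\vee\vee}$ and the cycle of $F^{\vee\vee}/F$. The variety $\M_0$
is a closed subvariety of a $T$-module on which the dilations of $\C^2$ act with
positive weights. We call the origin of this module the vertex. By the
Grauert--Riemenschneider theorem, $H^1(\M,\CO)=0$.

\begin{lem}\label{closure}
The map $E\mapsto\ad E$ is a closed embedding of $\Bun^k$ into the locally free
locus of $\M$. Let $X$ be the reduced closure of its image in $\M$.

{\rm(i)} For every $N$, every $G$-invariant tensor on $\g$ extends uniquely from
$\ell\times X$ to a tensor on the restriction of the universal sheaf to
$\ell_N\times X$.

{\rm(ii)} If $F\in X$, then $F^{\vee\vee}=\ad E$ for some $E\in\Bun^{k'}$ with
$k'\le k$.
\end{lem}

\pf Consider a family of framed vector bundles on $\PP^2$ or on $\ell_N$. On each
fibre, the kernel of restriction to $\ell$ has cohomology only in degree one.
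Its first direct image is therefore a vector bundle compatible with base change.
A constant section along $\ell$ extends exactly over the zero scheme of its
coboundary in this bundle, and the extension is unique.

Suppose the bracket of $\g$ extends in this way to a framed vector bundle on
$\PP^2$. The Jacobi identity holds by uniqueness. The determinant of the Killing
form is a nonzero section of a trivial line bundle, so all fibres are semisimple.
Semisimple Lie algebras are rigid and $\PP^2$ is simply connected. Hence the
bundle is $\ad E$ for a unique framed $G$-bundle $E$. The argument works in
families, and identifies $\Bun^k$ with the closed subscheme where the bracket
extends.

The obstruction in (i) vanishes on $\Bun^k$, hence on $X$. For (ii), apply (i) to
the bracket. A section of a vector bundle over $\ell_N$ extends to $\PP^2$ when
$N$ is large, by Serre duality and Serre vanishing. So the bracket extends to
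$F^{\vee\vee}$. \qed

Let $Y\to X$ be the functorial resolution of the pair $(X,X\setminus\Bun^k)$
\cite{BM,K}. It is projective, $T$-equivariant and an isomorphism over $\Bun^k$,
and $D=Y\setminus\Bun^k$ is a simple normal crossing divisor. Put
$\CT=T_Y(-\log D)$. For an equivariant bundle with Chern roots $x_j$ write
$e_M=\prod_j(x_j-M)$. We define
\begin{equation}\label{defZ}
Z_k(a;\e_1,\e_2;M)=\int_Y e_M(\CT).
\end{equation}
The integral is given by the localization formula. This makes sense because $Y^T$
lies over the vertex and is compact. The result is a polynomial in $M$ whose
coefficients are rational functions of $(a,\e_1,\e_2)$.

\begin{rem}{\rm
The class $c(\CT)\cap[Y]$ is the equivariant Chern--Schwartz--MacPherson class of
the characteristic function of $\Bun^k$ \cite{A,O}. These classes commute with
proper push-forward. Hence \eqref{defZ} does not depend on the resolution, and
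equals the integral of the corresponding class on the Uhlenbeck space
$\bigsqcup_j\Bun^{k-j}\times\operatorname{Sym}^j\C^2$ of \cite{BFG}. For $SU(N)$,
Nekrasov's coefficient is the integral of $e_M$ of the tangent bundle over the
space of framed torsion free sheaves of rank $N$. The Euler characteristic of a
fibre of this space over the Uhlenbeck space depends only on the point of
$\operatorname{Sym}^j\C^2$. Therefore Nekrasov's series is $Z$ times a series
independent of $a$. Such a factor changes \eqref{defJ} by terms
$c_kq^k+\bar c_k\bar q^k$, which are annihilated by $\Delta_\tau$.}
\end{rem}

Functorial resolution commutes with local analytic isomorphisms and with products
by a disk. So the local flow of a vector field on $X$ tangent to
$X\setminus\Bun^k$ lifts to $Y$ and preserves $D$. In other words,
\begin{equation}\label{lift}
\text{\it a vector field on $X$ tangent to $X\setminus\Bun^k$ lifts to a section
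of $\CT$.}
\end{equation}
This applies to the fields $\theta_1,\theta_2$ induced by translations of $\C^2$.
They are linearly independent at every point of $\M$, since they shift the traces
of the two ADHM matrices. They span a trivial subbundle of $\CT$ with weights
$\e_1,\e_2$. If $\CT'$ is the quotient bundle, then
\begin{equation}\label{factor}
Z_k=(M-\e_1)(M-\e_2)\,Z_k',\qquad Z'_k=\int_Ye_M(\CT').
\end{equation}

\subsection{The instanton formula and the lattice sum}

For an orbit $R$ put
\begin{equation}\label{deff}
f_R(a;u,v)=\sum_{\alpha\in R}
\frac{V(a+u\alpha^\vee)}{V(a)\,\big(\alpha(a)+u+v\big)} .
\end{equation}
We say that a rational function of $a$ {\it decays} if it tends to zero at
infinity along a generic ray. A decaying rational function without poles is zero.

\begin{lem}\label{flem}
The function $f_R$ is even in $a$, decays, and has no poles on the root
hyperplanes. It satisfies $f_R(a;u,v)=-f_R(a;v,u)$.
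\end{lem}

\pf The first two properties are clear. The function is $W$-invariant with at
most simple poles on the root hyperplanes, so it is regular there. If
$\alpha(a)=-u-v$, the reflection $s_\alpha$ exchanges $a+u\alpha^\vee$ and
$a+v\alpha^\vee$. Hence $f_R(a;u,v)+f_R(a;v,u)$ has no poles, and is zero. \qed

\begin{te}\label{inst}
For every simple $G$ and every $k\ge1$, the poles of $Z_k'$ lie on the hyperplanes
$\e_1=0$, $\e_2=0$ and $\alpha(a)+p\e_1+r\e_2=0$, where $\alpha\in\Phi$ and
$p,r\ge1$. Moreover,
\begin{equation}\label{instf}
\partial_MZ_k\big|_{M=\e_1}=\sum_R\ \sum_{\kappa_Rpr=k}f_R(a;p\e_1,r\e_2).
\end{equation}
\end{te}

The proof occupies Section 3. To state the consequence for $\mathcal C_G$, choose
$\alpha\in R$ and let $\partial$ be the derivative along
$\alpha^\vee/\sqrt{\kappa_R}$, a vector of squared length $2$. Let $\mathbb E$
denote the standard Gaussian expectation on $\h_\R$. Define
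\begin{equation}\label{defP}
\gamma_j=\frac{\mathbb E\,(\partial^jV)^2}{(j!)^2\,\mathbb E\,V^2},\qquad
P_R(s)=|R|\sum_{j\ge0}(-1)^j\gamma_j\,(s)_j,\qquad
Q_R(s)=s(s-1)(2s-1)P_R(s),
\end{equation}
where $(s)_j=s(s+1)\cdots(s+j-1)$. The sum is finite and $P_R(0)=|R|$. We prove in
Lemma \ref{mellin} that $P_R(1-s)=-P_R(s)$.

\begin{te}\label{main}
For every simple $G$ the expression \eqref{defJ} converges absolutely in the
upper half plane, and the lattice sum formula \eqref{conj} holds with
\begin{equation}\label{defB}
B_R(t)=\frac18\,Q_R\Big(-t\frac d{dt}\Big)\frac1{1+t}.
\end{equation}
Equivalently,
\begin{equation}\label{spectral}
\mathcal C_G(\tau)=\frac{|\Phi|}4+\sum_R\frac1{8\pi i}\int_{(1/2)}
\frac{\pi}{\sin\pi s}\,Q_R(s)\,E^*(s,\kappa_R\tau)\,ds .
\end{equation}
\end{te}

\pf Convergence and \eqref{spectral} follow from Proposition \ref{Jprop}, proved
in the next subsection, by applying $\frac14\Delta_\tau$. It remains to pass to
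the lattice sum. The Mellin transform of $B=B_R$ is
\[
\widehat B(s)=\int_0^\infty t^{s-1}B(t)\,dt=\frac{\pi\,Q_R(s)}{8\sin\pi s}.
\]
It is holomorphic for $-1<\operatorname{Re}s<2$ and invariant under $s\to1-s$. So
$B(0)=0$ and $B(t)=t^{-1}B(1/t)$. Also $\widehat B(0)=\widehat B(1)=|R|/8$.

The sum of $e^{-\pi t|c+d\tau|^2/\tau_2}$ over $(c,d)\ne(0,0)$ has Mellin
transform $2E^*(s,\tau)$. Separating the term $(0,0)$ and then moving the contour
across $s=1$, we get
\begin{equation}\label{LB}
\mathcal L[B]=\widehat B(1)+\frac1{\pi i}\int_{(3/2)}\widehat B(1-s)E^*\,ds
=\widehat B(1)+\widehat B(0)+\frac1{\pi i}\int_{(1/2)}\widehat B(s)E^*\,ds .
\end{equation}
Thus the right hand sides of \eqref{conj} and \eqref{spectral} are equal.

Finally, the numbers $\gamma_j$ depend only on the arrangement of root hyperplanes
and on the direction of $\alpha$. Hence the two kernels are exchanged under
Langlands duality. \qed

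\begin{rem}{\rm
The kernels \eqref{defB} are those of \cite{DGW2,DV}, because perturbation theory
determines them. Indeed, \eqref{LB} holds for any kernel
$B=\sum_{n\ge1}b_nt^n$ with the properties listed after \eqref{conj}. Moving the
contour to the left in the constant Fourier mode gives the asymptotic series
$4\sum_nb_n\Lambda(2n+1)\tau_2^{-n}$ for $\mathcal L[B]$. If there are two kernels,
with coefficients $b_n$ and $b_n'$, the series for $G$ and for its dual give
$b_n+\kappa^{-n}b_n'$ and $b_n'+\kappa^{-n}b_n$, where $\kappa=2$ or $3$. These
determine $b_n$ and $b_n'$.

A long root is non-orthogonal to exactly $2h^\vee-3$ positive roots. This is the
degree of $P_R$ for the orbit of long roots. So $B_R$ has denominator
$(1+t)^{2h^\vee+1}$, as predicted in \cite[(1.5)]{DV}. For $G_2$ one has
$V=\operatorname{Im}z^6$ in a suitable complex coordinate on $\h_\R$, and for both
orbits
\[
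P_R(s)=\frac{(1-s)_6-(s)_6}{120}.
\]}
\end{rem}

\subsection{Calculation of the matrix integral}

Let $g$ be an entire function, polynomially bounded in vertical strips, with
$g(1-s)=-g(s)$. Put
\[
I_R[g](\tau)=\frac1{2\pi i}\int_{(1/2)}\frac{\pi}{\sin\pi s}\,
P_R(s)\,g(s)\,E^*(s,\kappa_R\tau)\,ds .
\]
The product $P_Rg$ is symmetric under $s\to1-s$ and vanishes at $s=1/2$. So the
first two terms of \eqref{eis} contribute equally to the constant Fourier mode
$I^0_R[g]$. We move the contour across the double pole at $s=0$, where
$\Lambda(2s)\sim-1/(2s)$, and obtain
\begin{equation}\label{zero}
I_R^0[g]=\frac1{\pi i}\int_{(-1/2)}\frac{\pi}{\sin\pi s}P_R(s)g(s)
\Lambda(2s)(\kappa_R\tau_2)^s\,ds-|R|\,g(0)\log\tau_2+{\rm const}.
\end{equation}

\begin{prop}\label{Jprop}
The expression \eqref{defJ} converges absolutely, and
\[
J(\tau)=\sum_RI_R[2s-1](\tau)-|\Phi|\log\tau_2+{\rm const}.
\]
\end{prop}

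\pf By Theorem \ref{inst}, $Z_k'(ia;\e_1,\e_2;M)$ is regular for $a\in\h_\R$ and
$\e_1,\e_2>0$. By \eqref{factor}, the left hand side of \eqref{instf} is
$(\e_1-\e_2)Z_k'|_{M=\e_1}$. Differentiating \eqref{instf} in $\e_1$ at
$\e_1=\e_2=1$, and using \eqref{factor} again, we find
\begin{equation}\label{second}
-\tfrac12\,\partial_m^2Z_k(ia;1,1;1+im)\big|_{m=0}=Z'_k(ia;1,1;1)
=\sum_R\ \sum_{\kappa_Rpr=k}(u\partial_uf_R)(ia;p,r).
\end{equation}
This is real because $f_R$ is even. After multiplication by $V(a)^2$ it is bounded
by a fixed polynomial in $|a|$ and $k$. This proves convergence of the instanton
part of \eqref{defJ}.

Formula \eqref{bessel} expresses $\langle f_R(ia;u,v)\rangle$ as a function of
$uv$ and $u/v$. The part of $u\partial_u$ acting on $uv$ gives an expression
antisymmetric in $u,v$, which cancels in the sum over $p,r$. The part acting on
$u/v$ inserts the factor $\frac12-s$ in the integral. For $k=\kappa_Rpr$ we have
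\[
q^k+\bar q^k=2e^{-2\pi\kappa_Rpr\tau_2}\cos(2\pi\kappa_Rpr\tau_1).
\]
Comparison with \eqref{eis} shows that the instanton part of \eqref{defJ} is
$\sum_R(I_R-I_R^0)[2s-1]$. Sums and integrals may be interchanged since
$|K_{it}(x)|\le K_0(x)$ for real $t$ and $x>0$.

For the remaining part, the product formula for $\mathcal H$ gives
\[
(\log\mathcal H)''(z)=2\int_0^\infty t\,(\cos tz-1)\sum_{n\ge1}ne^{-nt}\,dt .
\]
Apply \eqref{oneloop} with $j=1$ and $\mu=1$. It shows that the average of
$-\sum_{\alpha\in R}(\log\mathcal H)''(\alpha(a))$ is the integral term of
\eqref{zero} for $g=2s-1$. Since $g(0)=-1$, this average equals
$I_R^0[2s-1]-|R|\log\tau_2+{\rm const}$. \qed

\begin{rem}\label{checks}{\rm
For $SO(5)$ put $x=(a_1-a_2)^2+9$ and $y=(a_1+a_2)^2+9$. Then \eqref{second} gives
\begin{align*}
Z_2'={}&-\frac2{a_1^2+4}-\frac2{a_2^2+4}+\frac8{(a_1^2+4)(a_2^2+4)}\\
&-\frac6x-\frac6y+\frac{48}{xy}+\frac{12}{x^2}+\frac{12}{y^2}
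-\frac{96(x+y)}{x^2y^2}.
\end{align*}
For $USp(2N)$, with positive long roots $\alpha_1,\dots,\alpha_N$, it gives
\[
Z_1'=\frac12\prod_{j=1}^N\frac{\alpha_j(a)^2}{\alpha_j(a)^2+4}-\frac12 .
\]
Up to additive constants these are the right hand sides of (2.24) and (2.25) in
\cite{DGW2}, which were calculated from ADHM contour integrals. In those formulas
the mass derivative has a different overall normalization, and in (2.25) the
coordinates satisfy $\alpha_j(a)^2=2a_j^2$.}
\end{rem}

\section{Instanton coefficients as sums of residues}

In this Section we prove Theorem \ref{inst}. We locate the poles of $Z_k$,
calculate the residues to first order in $M-\e_1$, and show that $Z_k$ decays.

\subsection{Bundles fixed by a subtorus of codimension one}

For $\alpha\in\Phi$ and integers $p,r\ge1$ consider the character
\begin{equation}\label{sigma}
\sigma=\alpha+p\e_1+r\e_2
\end{equation}
of $T$. It is primitive because $G$ is adjoint, so $\ker\sigma$ is a subtorus. Put
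$k_\sigma=\kappa_\alpha pr$ and $t_j=e^{\e_j}$.

\begin{lem}\label{fixed}
A subtorus $T'\subset T$ of codimension one fixes a nontrivial framed $G$-bundle
if and only if $T'=\ker\sigma$ with $\sigma$ as in \eqref{sigma}. In that case the
nontrivial fixed bundles form a single orbit $T\cdot E_\sigma\simeq T/T'$ in
$\Bun^{k_\sigma}$. The character of $T'$ on the tangent space at $E_\sigma$ is
\begin{equation}\label{tangent}
\chi_\sigma=\sum_{\beta\in\Phi}
\frac{e^{\beta(a)}-e^{\beta(a+r\e_2\alpha^\vee)}}{(1-t_1^{-1})(1-t_2^{-1})}.
\end{equation}
\end{lem}

\pf Let $E$ be a nontrivial fixed bundle. Framed bundles have no automorphisms,
so $T'$ acts on $E$. The identity component $A$ of $T'\cap H$ has codimension at
most one in $H$. It acts by bundle automorphisms, and this reduces $E$ to the
centralizer $L$ of $A$. A framed bundle whose structure group is a torus is
trivial. Hence $L\neq H$, the roots of $L$ form a single pair $\pm\alpha$, and $E$
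is induced from a framed bundle $E_2$ of rank two by the homomorphism $SL_2\to G$
attached to $\alpha$. The bundle $E_2$ is nontrivial and trivial on $\ell$, so it
is indecomposable.

By a count of dimensions, $T'$ maps onto $(\C^*)^2$. A finite cover of $T'$ acts
on $E_2$. The kernel of its map to $(\C^*)^2$ acts by semisimple automorphisms of
an indecomposable bundle, hence by scalars. After a twist by a character, $E_2$
is therefore $(\C^*)^2$-equivariant.

We now use the classification of Kaneyama and Klyachko \cite{Ka,Kl}. Up to a
twist by an equivariant line bundle, an indecomposable equivariant bundle of rank
two on $\PP^2$ is the cokernel of
\[
(z_0^c,z_1^p,z_2^r):\ \CO\longrightarrow\CO(c)\oplus\CO(p)\oplus\CO(r),
\qquad c,p,r\ge1 .
\]
Its restriction to $\ell=\{z_0=0\}$ is $\CO(c)\oplus\CO(p+r)$. So $c=p+r$, and
we have an exact sequence
\[
0\to\CO(-p-r)\to\CO\oplus\CO(-r)\oplus\CO(-p)\to E_2\to0 .
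\]
This gives $c_2(E_2)=pr$. The homomorphism $SL_2\to G$ has Dynkin index
$\kappa_\alpha$, so $E$ has charge $\kappa_\alpha pr$.

Let $w$ be the weight of the section of $E_2$ given by the first summand. The
sequence shows that the weights of the framing are $w$ and $w+p\e_1+r\e_2$. The
weights of the fibre at the origin of $\C^2$ are $w+r\e_2$ and $w+p\e_1$. After
replacing $\alpha$ by $-\alpha$ if necessary, we conclude that $T'=\ker\sigma$,
and that $T'$ acts on the fibre of $E$ at the origin through
$a+r\e_2\alpha^\vee$. Conversely, the construction gives a fixed bundle for every
$\sigma$.

The framing of $E_2$ must respect the two eigenlines. It is thus unique up to
diagonal matrices, and the fixed bundles form one orbit. If $h\in H$ fixes $E$,
it induces an automorphism of $E_2$ whose eigenvalues are constants with ratio
$\alpha(h)$. As $E_2$ is indecomposable, $\alpha(h)=1$ and $h\in T'$. Since
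$T=HT'$, the stabilizer of $E$ is $T'$.

The character of the tangent space is
$\chi(\g\otimes\CO(-\ell))-\chi(\ad E(-\ell))$, the first term being zero. In the
localization formula on $\PP^2$ the contributions of the two fixed points on
$\ell$ cancel. The origin contributes \eqref{tangent}. \qed

\subsection{Poles of equivariant integrals}

For $k_\sigma\le k$, let $x_\sigma\in\M_0$ be the pair consisting of
$\ad E_\sigma$ and the appropriate multiple of the origin of $\C^2$. Let
$Y_\sigma$ be the set of points of $Y$ which are fixed by $\ker\sigma$ and lie
over $x_\sigma$. For $k_\sigma>k$ let $Y_\sigma$ be empty. Denote by $\mathcal N$
the normal bundle to the fixed locus of $\ker\sigma$ in $Y$.

\begin{lem}\label{poles}
Let $\omega\in H_T^*(Y)$. Apart from $\e_1=0$ and $\e_2=0$, the poles of
$\int_Y\omega$ are simple and lie on the hyperplanes $\sigma=0$, with $\sigma$ as
in \eqref{sigma}. Each $Y_\sigma$ is smooth and projective, and
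\begin{equation}\label{res}
\Big(\sigma\int_Y\omega\Big)\Big|_{\sigma=0}=
\int_{Y_\sigma}\frac{\omega}{e(\mathcal N)},
\end{equation}
where the right hand side is equivariant with respect to $\ker\sigma$.
\end{lem}

\pf By the localization formula, every pole lies on the Lie algebra of a subtorus
$T'$ of codimension one. Over the local ring of this hyperplane, localization with
respect to $T'$ gives $\int_Y\omega=\int_{Y^{T'}}\omega/e(\mathcal N)$. Compact
components of $Y^{T'}$ contribute no pole.

Suppose $T'$ is not the kernel of $\e_1$ or $\e_2$. Then its only fixed point in
$\C^2$ is the origin. By Lemmas \ref{closure}(ii) and \ref{fixed}, $\pi(X)^{T'}$
is either the vertex, or the union of the vertex and the orbit $Tx_\sigma$, where
$T'=\ker\sigma$. In the first case $Y^{T'}$ is compact.

In the second case the normalization of the curve $\pi(X)^{T'}$ is a line. The
torus acts on it with weight $\sigma$, the sign being fixed by positivity on
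dilations. Every non-compact component of $Y^{T'}$ is smooth and dominates the
curve, so it maps properly to this line. Push $\omega/e(\mathcal N)$ forward to the
line. The result is an element $\varphi$ of the local ring, and its integral over
the line is $\varphi/\sigma$. The map is smooth over the open orbit by
equivariance, with fibre $Y_\sigma$. Restriction to a point of that orbit
identifies $\varphi|_{\sigma=0}$ with the right hand side of \eqref{res}. \qed

Denote by $\rho_{k,\sigma}(M)$ the residue \eqref{res} for $\omega=e_M(\CT)$.

\begin{lem}\label{first}
If $k=k_\sigma$, then
\[
\rho_{k,\sigma}(M)=(M-\e_1)\,\frac{V(a+p\e_1\alpha^\vee)}{V(a)}
+O\big((M-\e_1)^2\big).
\]
\end{lem}

\pf Here $Y_\sigma$ is the point $E_\sigma$. So
$\rho_{k,\sigma}=\prod_w(w-M)/\prod_{w\ne0}w$, where $w$ runs over the weights of
$\chi_\sigma$. The zero weight occurs once, since the fixed locus is a
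one-dimensional orbit. Put $n_\beta=\beta(\alpha^\vee)$. Pairing $\beta$ with
$-\beta$ in \eqref{tangent}, we obtain
\[
(t_1^{-1}-1)\chi_\sigma=\sum_{n_\beta>0}\Big(
\sum_{j=1}^{rn_\beta}e^{\beta(a)+j\e_2}
-\sum_{j=0}^{rn_\beta-1}e^{-\beta(a)-j\e_2}\Big).
\]
No weight on the right vanishes identically on $\sigma=0$, because $p\ne0$. Hence
$\e_1$ also occurs exactly once in $\chi_\sigma$. Taking Euler classes gives
\[
\frac{\prod_{w\ne\e_1}(w-\e_1)}{\prod_{w\ne0}w}
=\prod_{n_\beta>0}(-1)^{rn_\beta}\frac{\beta(a)+rn_\beta\e_2}{\beta(a)}
=\frac{V(a+r\e_2\alpha^\vee)}{V(a)} .
\]
The signs cancel because the sum of the positive roots is twice an integral
weight, so that $\sum_{n_\beta>0}n_\beta$ is even. The remaining factor of
$\rho_{k,\sigma}$ is $\e_1-M$. Finally, on $\sigma=0$ the reflection $s_\alpha$
exchanges $a+r\e_2\alpha^\vee$ and $a+p\e_1\alpha^\vee$, and it changes the sign
of $V$. \qed

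\subsection{Point-like instantons}

\begin{prop}\label{double}
If $k>k_\sigma$, then $\rho_{k,\sigma}(M)$ is divisible by $(M-\e_1)^2$.
\end{prop}

\pf Put $T'=\ker\sigma$ and $E=E_\sigma$. We shall construct a vector field $\eta$
on $X$ with three properties. It has weight $\e_1$ under $T'$, it is tangent to
$X\setminus\Bun^k$, and it is linearly independent of $\theta_1$ in $T_F\M$ for
every $F\in X$ over $x_\sigma$. By \eqref{lift}, the lifts of $\theta_1$ and $\eta$
then span a trivial subbundle of $\CT|_{Y_\sigma}$ of rank two and weight $\e_1$.
So $e_M(\CT)|_{Y_\sigma}$ is divisible by $(M-\e_1)^2$, and the Proposition follows
from \eqref{res}.

{\it Step 1: deformations at infinity.} Choose $N\ge0$ with
$H^1(\ad E(N\ell))=0$. The exact sequence
$0\to F(-\ell)\to F(N\ell)\to F(N\ell)|_{\ell_N}\to0$ gives a coboundary map
\[
\delta_F:\ \mathcal W_F=H^0\big(\ell_N,\End F(N\ell)\big)
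\longrightarrow\Ext^1(F,F(-\ell))=T_F\M .
\]
Classes in its image restrict to zero on $\C^2$. The spaces $\mathcal W_F$ form an
equivariant vector bundle $\mathcal W$ on $\M$, and the maps $\delta_F$ form a
morphism $\delta:\mathcal W\to T\M$. The filtration by order of pole exhibits
$\mathcal W$ as an iterated extension of the trivial bundles with fibres
$\End\g\otimes H^0(\ell,\CO(j))$, $0\le j\le N$. Since $H^1(\M,\CO)=0$, the bundle
$\mathcal W$ is trivial. In particular it is generated by global sections.

{\it Step 2: construction of $\eta$.} The fibre $\pi^{-1}(x_\sigma)$ is
parametrized by the punctual Quot scheme of $\ad E$ at the origin, which is
projective and connected \cite{EL}. The sheaves in this family coincide with
$\ad E$ near $\ell$. So along this fibre $\mathcal W$ is the constant bundle with
fibre $\mathcal W_E=H^0(\ell_N,\End(\ad E)(N\ell))$, and every global section of
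$\mathcal W$ is constant there. We obtain a $T'$-equivariant surjection
$\Gamma(\M,\mathcal W)\to\mathcal W_E$.

The vector $\theta_1(E)\in H^1(\ad E(-\ell))$ is nonzero and has weight $\e_1$. By
the choice of $N$ it is the coboundary of an element
\[
w_0\in H^0(\ell_N,\ad E(N\ell))\subset\mathcal W_E
\]
of weight $\e_1$. Lift $w_0$ to a global section $w$ of $\mathcal W$ of the same
weight.

The $G$-invariant projection of $\End\g$ onto $\ad\g$ defined by the trace form is
an invariant tensor. By Lemma \ref{closure}(i) it gives an equivariant
endomorphism $\Pi$ of $\mathcal W|_X$. By uniqueness of the extension, over
$x_\sigma$ it is the projection of $\End(\ad E)$ onto $\ad E$, so it fixes $w_0$.
Put
\[
\eta=\delta(\Pi w)\in\Gamma(X,T\M|_X).
\]
At a point $E'\in\Bun^k$ the value of $\eta$ lies in $H^1(\ad E'(-\ell))$. Thus
$\eta$ is tangent to a dense open subset of the reduced scheme $X$, and is a vector
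field on $X$. It has weight $\e_1$, and $\eta(F)=\delta_F(w_0)$ for $F$ over
$x_\sigma$.

{\it Step 3: tangency to the boundary.} Let $U\subset X$ be an affine open set.
The first order deformation of the universal sheaf along $\eta$ is a coboundary as
in Step 1. It is therefore trivial on $\C^2\times U$. Hence $\eta$ preserves the
Fitting ideal in $\CO(\C^2\times U)$ defining the locus where this sheaf is not
locally free. It also preserves the intersection of that ideal with $\CO(U)$. In
characteristic zero a derivation preserving an ideal preserves its radical. Here
the radical is the ideal of $U\setminus\Bun^k$.

{\it Step 4: independence.} Let $F\in X$ lie over $x_\sigma$. Since $k>k_\sigma$,
the sheaf $F$ fails to be locally free exactly at the origin. The class
$\theta_1(F)$ has nonzero restriction to $\C^2$. Otherwise $\partial/\partial z_1$
would preserve a Fitting ideal whose zero set is a single point, which is
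impossible. On the other hand $\eta(F)$ restricts to zero on $\C^2$.

It remains to show that $\eta(F)\ne0$. If $\delta_F(w_0)=0$, then $w_0$ comes from
a homomorphism $F\to F(N\ell)$. Passing to double duals, it comes from a
homomorphism $\ad E\to\ad E(N\ell)$. Then its coboundary $\theta_1(E)$ vanishes in
$H^1(\End(\ad E)(-\ell))$. This is a contradiction, because $\ad E$ is a direct
summand of $\End(\ad E)$. \qed

\subsection{Decay at infinity and the proof of Theorem \ref{inst}}

\begin{lem}\label{decay}
Every coefficient of the polynomial $Z_k(M)$ decays as a function of $a$.
\end{lem}

\pf Let $y\in Y^T$. Let $n$ and $n'$ be the numbers of weights of $T_yY$ and of
$\CT_y$ with nonzero restriction to $H$. Along a generic ray, the component of
$Y^T$ through $y$ contributes $O(|a|^{n'-n})$ to \eqref{defZ}. So it is enough to
show that $n'<n$.

Choose local coordinates at $y$ which are eigenvectors of $T$, and in which $D$ is
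a union of coordinate hyperplanes. The weights of $\CT_y$ are obtained from those
of $T_yY$ by replacing the weights normal to these hyperplanes by zero. The torus
$H$ has no fixed points in $\Bun^k$, because framed $H$-bundles are trivial. Hence
the coordinate subspace $Y^H$ lies in one of the hyperplanes of $D$. The weight
normal to that hyperplane is nonzero on $H$, and $n'<n$. \qed

\noindent{\it Proof of Theorem \ref{inst}}. The statement on poles is Lemma
\ref{poles} for $\omega=e_M(\CT')$. Now regard $\partial_MZ_k|_{M=\e_1}$ as a
rational function of $a$ over the field $\C(\e_1,\e_2)$. By Lemma \ref{poles} its
poles are simple and lie on the hyperplanes $\sigma=0$ with $k_\sigma\le k$. By
Proposition \ref{double} the residue vanishes if $k_\sigma<k$. By Lemma
\ref{first} it equals $V(a+p\e_1\alpha^\vee)/V(a)$ if $k_\sigma=k$. By Lemma
\ref{flem}, the right hand side of \eqref{instf} has the same poles and residues.
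Both sides decay, by Lemmas \ref{decay} and \ref{flem}, so they are equal. \qed

\section{A one-parameter deformation: the squashed sphere}

So far we have used \eqref{instf} only near $\e_1=\e_2$. General values of
$\e_1/\e_2=b^2$, with $b>0$, correspond to the ellipsoid of \cite{HH}. Up to a
factor independent of $\tau$, its partition function is
\[
\mathcal Z_b(M,\tau)=\int_{\h_\R}e^{-2\pi\tau_2(a,a)}
\prod_{\alpha\in\Phi}\frac{\Upsilon(i\alpha(a))}{\Upsilon(M+i\alpha(a))}\,
Z(ia;b,b^{-1};M;q)\,Z(ia;b,b^{-1};M;\bar q)\,da .
\]
Here $\Upsilon$ is the entire function given, for
$0<\operatorname{Re}x<2x_0=b+b^{-1}$, by
\begin{equation}\label{ups}
\log\Upsilon(x)=\int_0^\infty\Big((x_0-x)^2e^{-t}-
\frac{\sinh^2((x_0-x)t/2)}{\sinh(bt/2)\sinh(t/2b)}\Big)\frac{dt}t .
\end{equation}
It satisfies $\Upsilon(x+b)=b^{1-2bx}\,\Gamma(bx)\,\Upsilon(x)/\Gamma(1-bx)$.
Hence at $M=b$ the product over roots equals $V(a)^2$, while $Z=1$ by
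\eqref{factor}. As in Section 1, the derivative in $M$ at this point is taken
under the integral sign and term by term.

\begin{te}\label{squash}
For every simple $G$ and every $b>0$,
\[
\partial_M\log\mathcal Z_b\big|_{M=b}=
\frac12\sum_RI_R\big[b^{1-2s}-b^{2s-1}\big](\tau)
+\frac{|\Phi|}2\,(b-b^{-1})\log\tau_2+c(b),
\]
where $c(b)$ does not depend on $\tau$.
\end{te}

\pf Put $g(s)=b^{1-2s}-b^{2s-1}$. By Theorem \ref{inst} the instantons contribute
\[
\sum_R\sum_{p,r\ge1}\big(q^{\kappa_Rpr}+\bar q^{\kappa_Rpr}\big)\,
\big\langle f_R(ia;pb,r/b)\big\rangle .
\]
This converges absolutely by the estimate used in Proposition \ref{Jprop}. By
\eqref{bessel}, the term indexed by $R$ is the integral of the non-constant part
of $E^*(s,\kappa_R\tau)$ against
$\frac1{2\pi i}\frac{\pi}{\sin\pi s}P_R(s)\,b^{1-2s}\,ds$. The symmetry $s\to1-s$
allows us to replace $b^{1-2s}$ by $g(s)/2$. So this term is
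$\frac12(I_R-I_R^0)[g]$.

Next, differentiate \eqref{ups} and add the terms with $\alpha$ and $-\alpha$. Up
to a constant, the product over roots contributes the average of
\[
-\int_0^\infty\sum_{n\ge1}\big(e^{-nbt}-e^{-nt/b}\big)
\sum_{\alpha\in\Phi}\big(\cos t\alpha(a)-1\big)\,dt .
\]
We apply \eqref{oneloop} with $j=0$ and $\mu=b^{\pm1}$, and then \eqref{zero}. The
result is $\frac12\sum_R\big(I_R^0[g]+|R|\,g(0)\log\tau_2\big)$, up to a
constant. \qed

\section{Conclusion}

The Fourier coefficients in \eqref{eis} are sums over pairs of positive integers
$(p,r)$. In the proof these pairs arise as the exponents $z_1^p,z_2^r$ defining an
equivariant bundle of rank two. The two Eisenstein series in the non-simply laced
case come from the two conjugacy classes of root subgroups $SL_2$. No other
bundles contribute at this order in the mass, and no cusp forms appear.

Several questions are left open. We make no claim about convergence of the
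instanton series at finite mass, since only the Taylor coefficient \eqref{defJ}
enters the conjecture. The fourth mass derivative defines a second integrated
correlator, and its calculation would require the leading coefficient of the
residues in Proposition \ref{double}. It would also be useful to identify
\eqref{defZ} with the ADHM contour integrals of the classical groups for all $k$,
up to a factor independent of $a$.

\section{Appendix: Gaussian integrals}

Here we evaluate the averages used in Sections 2 and 4. Fix an orbit $R$. With
$\gamma_j$ as in \eqref{defP}, put
\[
\lambda=4\pi\kappa_R\tau_2,\qquad
\psi(z)=|R|\,e^{-z}\sum_{j\ge0}\gamma_j(-z)^j .
\]
The Mellin transform of $\psi$ is $\Gamma(s)P_R(s)$. Thus for $z>0$
\begin{equation}\label{inv}
\psi(z)=\frac1{2\pi i}\int_{(1/2)}\Gamma(s)P_R(s)z^{-s}ds
=|R|+\frac1{2\pi i}\int_{(-1/2)}\Gamma(s)P_R(s)z^{-s}ds .
\end{equation}

\begin{lem}\label{gauss}
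For real $t$ and $u$,
\[
\sum_{\alpha\in R}\Big\langle e^{-it\alpha(a)}\,
\frac{V(a-iu\alpha^\vee)}{V(a)}\Big\rangle
=e^{tu}\,\psi\Big(\frac{t^2}\lambda+tu\Big).
\]
\end{lem}

\pf All terms of the sum are equal. Since $\alpha(a)=(\alpha^\vee,a)/\kappa_R$, the
shift $a\to a-ix\alpha^\vee$ with $x=t/\lambda$ removes the oscillating factor. It
leaves $e^{-t^2/\lambda}$ times the Gaussian integral of
\[
V(a-ix\alpha^\vee)\,V\big(a-i(x+u)\alpha^\vee\big).
\]
Expand both factors in Taylor series. The polynomial $V$ is harmonic, being the
anti-invariant polynomial of lowest degree. So the $\partial^jV$ are homogeneous
harmonic polynomials of different degrees, and they are mutually orthogonal. The
Gaussian has variance $1/(4\pi\tau_2)$. After division by the integral of $V^2$,
the diagonal terms give $\sum_j\gamma_j\big(-\lambda x(x+u)\big)^j$. Finally,
$\lambda x(x+u)=t^2/\lambda+tu$. \qed

\begin{lem}\label{mellin}
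For $u,v>0$,
\begin{equation}\label{bessel}
e^{-\lambda uv/2}\big\langle f_R(ia;u,v)\big\rangle=
\frac{2\sqrt{\kappa_R\tau_2}}{2\pi i}\int_{(1/2)}\frac{\pi}{\sin\pi s}P_R(s)
\Big(\frac uv\Big)^{\frac12-s}K_{s-\frac12}\Big(\frac{\lambda uv}2\Big)ds .
\end{equation}
For $\mu>0$ and $j=0,1$,
\begin{multline}\label{oneloop}
\int_0^\infty t^j\sum_{n\ge1}n^je^{-n\mu t}
\sum_{\alpha\in R}\big\langle\cos t\alpha(a)-1\big\rangle\,dt\\
=\frac1{2\pi i}\int_{(-1/2)}\frac{\pi}{\sin\pi s}P_R(s)\,(1-2s)^j\mu^{2s-1-j}
\Lambda(2s)(\kappa_R\tau_2)^s\,ds .
\end{multline}
Moreover, $P_R(1-s)=-P_R(s)$.
\end{lem}

\pf In \eqref{deff} write
$(i\alpha(a)+u+v)^{-1}=\int_0^\infty e^{-t(i\alpha(a)+u+v)}dt$. Lemma \ref{gauss}
gives
\[
\big\langle f_R(ia;u,v)\big\rangle=
\int_0^\infty e^{-tv}\,\psi\Big(\frac{t^2}\lambda+tu\Big)dt .
\]
Insert the first formula of \eqref{inv}. For $\operatorname{Re}s<1$ we have
\cite[3.383.8]{GR}
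\[
\int_0^\infty e^{-tv}\Big(\frac{t^2}\lambda+tu\Big)^{-s}dt=
\sqrt{\frac\lambda\pi}\,\Gamma(1-s)\Big(\frac uv\Big)^{\frac12-s}
e^{\lambda uv/2}K_{s-\frac12}\Big(\frac{\lambda uv}2\Big).
\]
Together with $\Gamma(s)\Gamma(1-s)=\pi/\sin\pi s$ this proves \eqref{bessel}.

By Lemma \ref{gauss} with $u=0$, the sum over $R$ in \eqref{oneloop} is
$\psi(t^2/\lambda)-|R|$. Insert the second formula of \eqref{inv}. The integral
over $t$ and the sum over $n$ give
$\lambda^s\mu^{2s-1-j}\Gamma(j+1-2s)\zeta(1-2s)$. The duplication formula and the
functional equation of $\zeta$ give
\[
(4\pi)^s\,\Gamma(s)\Gamma(1-2s)\zeta(1-2s)=\frac{\pi}{\sin\pi s}\,\Lambda(2s),
\]
and \eqref{oneloop} follows. In both calculations the multiple integrals converge
absolutely.

By Lemma \ref{flem}, the left hand side of \eqref{bessel} is antisymmetric in
$u,v$. For fixed $uv$ the right hand side is a Fourier integral in $\log(u/v)$.
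The factor $K_{s-1/2}(\lambda uv/2)/\sin\pi s$ is symmetric under $s\to1-s$ and is
not identically zero. Hence $P_R(1-s)=-P_R(s)$. \qed

\begin{thebibliography}{CGPWW}

\bibitem[A]{A} P.~Aluffi, {\it Differential forms with logarithmic poles and
Chern--Schwartz--MacPherson classes of singular varieties}, C. R. Acad. Sci. Paris
S\'er. I {\bf 329} (1999), 619--624.

\bibitem[BM]{BM} E.~Bierstone, P.~Milman, {\it Canonical desingularization in
characteristic zero by blowing up the maximum strata of a local invariant},
Invent. Math. {\bf 128} (1997), 207--302.

\bibitem[BCPW]{BCPW} D.~Binder, S.~Chester, S.~Pufu, Y.~Wang, {\it $\mathcal N=4$
super-Yang--Mills correlators at strong coupling from string theory and
localization}, arXiv:1902.06263.

\bibitem[Br]{Br} A.~Braverman, {\it Instanton counting via affine Lie algebras I},
arXiv:math/0401409.

\bibitem[BFG]{BFG} A.~Braverman, M.~Finkelberg, D.~Gaitsgory, {\it Uhlenbeck spaces
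via affine Lie algebras}, arXiv:math/0301176.

\bibitem[CGPWW]{CGPWW} S.~Chester, M.~Green, S.~Pufu, Y.~Wang, C.~Wen, {\it Modular
invariance in superstring theory from $\mathcal N=4$ super-Yang--Mills},
arXiv:1912.13365.

\bibitem[CP]{CP} S.~Collier, E.~Perlmutter, {\it Harnessing S-duality in
$\mathcal N=4$ SYM and supergravity as $SL(2,\Z)$-averaged strings},
arXiv:2201.05093.

\bibitem[DGW1]{DGW1} D.~Dorigoni, M.~Green, C.~Wen, {\it Exact properties of an
integrated correlator in $\mathcal N=4$ $SU(N)$ SYM}, arXiv:2102.09537.

\bibitem[DGW2]{DGW2} D.~Dorigoni, M.~Green, C.~Wen, {\it Exact results for
duality-covariant integrated correlators in $\mathcal N=4$ SYM with general
classical gauge groups}, arXiv:2202.05784.

\bibitem[DV]{DV} D.~Dorigoni, P.~Vallarino, {\it Exceptionally simple integrated
correlators in $\mathcal N=4$ supersymmetric Yang--Mills theory},
arXiv:2308.15252.

\bibitem[EL]{EL} G.~Ellingsrud, M.~Lehn, {\it Irreducibility of the punctual
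quotient scheme of a surface}, Ark. Mat. {\bf 37} (1999), 245--254.

\bibitem[GR]{GR} I.~Gradshteyn, I.~Ryzhik, {\it Table of integrals, series, and
products}, 7th ed., Academic Press, 2007.

\bibitem[HH]{HH} N.~Hama, K.~Hosomichi, {\it Seiberg--Witten theories on
ellipsoids}, arXiv:1206.6359.

\bibitem[Ka]{Ka} T.~Kaneyama, {\it On equivariant vector bundles on an almost
homogeneous variety}, Nagoya Math. J. {\bf 57} (1975), 65--86.

\bibitem[Kl]{Kl} A.~Klyachko, {\it Equivariant bundles on toral varieties}, Math.
USSR Izv. {\bf 35} (1990), 337--375.

\bibitem[K]{K} J.~Koll\'ar, {\it Lectures on resolution of singularities}, Ann. of
Math. Studies {\bf 166}, Princeton, 2007.

\bibitem[NY]{NY} H.~Nakajima, K.~Yoshioka, {\it Instanton counting on blowup I},
Invent. Math. {\bf 162} (2005), 313--355.

\bibitem[N]{N} N.~Nekrasov, {\it Seiberg--Witten prepotential from instanton
counting}, arXiv:hep-th/0206161.

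\bibitem[O]{O} T.~Ohmoto, {\it Equivariant Chern classes of singular algebraic
varieties with group actions}, Math. Proc. Cambridge Philos. Soc. {\bf 140}
(2006), 115--134.

\bibitem[P]{P} V.~Pestun, {\it Localization of gauge theory on a four-sphere and
supersymmetric Wilson loops}, arXiv:0712.2824.

\bibitem[Po]{Po} R.~Poghossian, {\it Recursion relations in CFT and $\mathcal N=2$
SYM theory}, arXiv:0909.3412.

\bibitem[SB]{SB} E.~Sysoeva, A.~Bykov, {\it Recurrence relation for instanton
partition function in $SU(N)$ gauge theory}, arXiv:2209.14949.

\bibitem[Z]{Z} Al.~Zamolodchikov, {\it Conformal symmetry in two dimensions: an
explicit recurrence formula for the conformal partial wave amplitude}, Comm. Math.
Phys. {\bf 96} (1984), 419--422.

\end{thebibliography}

\end{document}
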